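\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{df}[theorem]{Definition}
\newcommand{\pf}{\noindent\textbf{Proof }}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}

\title{Quasigraded Lie Algebras with Two Commuting Elements are Automorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Automorphic Lie algebras are quasigraded. We prove a converse. Let $L$ be an infinite dimensional complex quasigraded Lie algebra whose homogeneous subspaces have bounded dimension, and whose nonzero ideals are finitely generated and of finite codimension. If $L$ contains two linearly independent commuting elements, then it is commensurable with an automorphic Lie algebra on a compact Riemann surface. No grading, Cartan subalgebra, invariant form or matrix representation is assumed. The simple Lie algebra, the spectral parameter and a reduction group are all recovered from the commutator.
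\end{abstract}

\section{Introduction}

In this paper we show that automorphic Lie algebras can be recognised from their commutator alone. These algebras were introduced by Lombardo and Mikhailov \cite{LM}. They consist of meromorphic functions with values in a simple Lie algebra, which have poles in a prescribed finite set and are invariant under a finite reduction group. It was found in \cite{LM} that they are quasigraded in the sense of Krichever and Novikov \cite{KN}, and they were proposed there as a class going beyond the graded Lie algebras. This raises the question of how many quasigraded algebras the construction accounts for.

We prove that it accounts, up to finite dimensional pieces, for all those which contain a pair of independent commuting elements, provided that the homogeneous subspaces have bounded dimension and the algebra is nearly simple. The last condition means that nonzero ideals are finitely generated and of finite codimension. Automorphic Lie algebras have all these properties, so the result is a characterisation. In the algebras that remain, every nonzero element has a one dimensional centraliser, as happens for vector fields on a curve.

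Work on automorphic Lie algebras has concentrated on the opposite direction, from a reduction group to a normal form of the algebra \cite{KLS}, \cite{KLO}, \cite{Kn}. The models for a recognition theorem are the classification of simple graded Lie algebras of finite growth by Kac \cite{Kac} and Mathieu \cite{Mat}, and the theorems on associative and Jordan algebras of Gelfand--Kirillov dimension one \cite{SSW}, \cite{MZ96}. Graded Lie algebras with components of bounded dimension were studied by Shalev and Zelmanov \cite{SZ}, by Mart\'\i nez and Zelmanov \cite{MZ99} and by Mart\'\i nez \cite{Mar}. These results on Lie algebras depend on the grading. They do not transfer to a quasigraded algebra, which need not have a degree derivation and whose associated graded algebra may be abelian.

Our replacement for the grading is a spectral curve. Two commuting elements act by commuting band matrices, so a dimension count of Burchnall--Chaundy type attaches a plane curve to them. The commutator adds points of this curve. A curve which is not a line meets a generic translate of its negative in finitely many points, and this produces subalgebras of finite codimension. They are the stabilisers of functionals of the kind called local in \cite{PS}. The theory of Cartan and Guillemin then gives a matrix representation. The rest of the proof is a search for a spectral curve which is not a line. Part of it uses Jordan algebras, an idea taken from \cite{MZ99}.

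The second section contains the definitions and the main theorem. In the third we construct the spectral parameter from a spectral curve. The fourth section deals with nilpotent elements and the fifth with centralisers. A computation in Jordan algebras is given in the Appendix.

The motivation comes from the reduction problem for Lax pairs \cite{Mi}, \cite{LM}. In the usual constructions the flows of an integrable hierarchy are labelled by commuting elements of a quasigraded Lie algebra, and one may hope to get new hierarchies from algebras with no spectral parameter. Within the class considered here there are no such algebras: two commuting elements already force a spectral parameter on an algebraic curve.

\section{Quasigraded and automorphic Lie algebras}

\subsection{Quasigraded structure}

The ground field is $\C$.

\begin{df}
A Lie algebra $L=\bigoplus_{n\in\Z}L^n$ is \emph{quasigraded of finite width} if there are constants $d,p$ such that
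\[ \dim L^n\le d,\qquad [L^n,L^m]\subseteq\bigoplus_{|k|\le p}L^{n+m+k}. \]
An $L$-module $M=\bigoplus_{n\in\Z} M^n$ is \emph{quasigraded} if $\dim M^n\le d$ and $L^nM^m\subseteq\bigoplus_{|k|\le p}M^{n+m+k}$.
\end{df}

We fix homogeneous bases and write $M^{[s,t]}=\bigoplus_{s\le n\le t}M^n$. The operator by which an element $x$ acts on $L$ or $M$ is denoted by the capital letter $X$. It is a \emph{band operator}: $XM^n\subseteq M^{[n-b,n+b]}$, where the \emph{bandwidth} $b\geq 1$ does not depend on $n$ or $M$. In particular finitely generated subalgebras of $L$ have at most linear growth.

A vector is \emph{$X$-torsion} if it is killed by a nonzero polynomial in $X$. If $m_1,\dots,m_r$ are independent over $\C[X]$, then the $r(n+1)$ independent vectors $X^jm_i$, $j\le n$, lie in a space of dimension $2bdn+O(1)$. Therefore, for any band operator,
\begin{equation}\label{rank}
\dim_{\C(X)}\C(X)\otimes_{\C[X]}M\le 2bd .
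\end{equation}

We call $x\in L$ nilpotent, algebraic, locally nilpotent or locally finite if $\ad x$ has this property on $L$. If $L$ has a nonzero algebraic element $x$, then it has a nonzero nilpotent element. Indeed, either $x$ is nilpotent, or $\ad x$ has an eigenvector with nonzero eigenvalue, and this vector shifts the finitely many generalised eigenspaces.

\begin{df}
An infinite dimensional Lie algebra is \emph{nearly simple} if each of its nonzero ideals has finite codimension and is finitely generated as a Lie algebra.
\end{df}

Such an algebra is finitely generated. It has no nonzero abelian ideals, hence no nonzero solvable ideals, and any two nonzero ideals have nonzero intersection.

\subsection{Automorphic Lie algebras. The main theorem}

Let $\g$ be a finite dimensional simple Lie algebra. Let a finite group $G$ act faithfully on a compact Riemann surface $\Sigma$, and let $\Gamma\subset\Sigma$ be a nonempty finite $G$-invariant set. Denote by $\cR(\Gamma)$ the ring of meromorphic functions with poles only in $\Gamma$. Suppose that $G$ acts on $\g\otimes\cR(\Gamma)$ by Lie algebra automorphisms, compatibly with its action on $\cR(\Gamma)$. The algebra of invariants
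\[ \cA=(\g\otimes\cR(\Gamma))^G \]
is an \emph{automorphic Lie algebra}. This definition includes the twisted automorphisms of \cite{LM} and allows any genus.

Put $K=\C(\Sigma)^G$ and $R=\cR(\Gamma)^G$. By Galois descent $\g_K=(\g\otimes\C(\Sigma))^G$ is a $K$-form of $\g$. The algebra $\cA$ is a \emph{lattice} in $\g_K$, that is, a finitely generated $R$-submodule which spans it over $K$. The intersection of two lattices has finite codimension in each of them. By the theorems of Tsen and Steinberg \cite{St}, every form of $\g$ over the function field $K$ of a complex curve is quasi-split. This means that
\begin{equation}\label{qs}
\g_K\cong(\g\otimes K')^{G'},
\end{equation}
where $K'/K$ is a finite Galois extension whose group $G'$ acts on $\g$ by diagram automorphisms.

\begin{prop}\label{converse}
An automorphic Lie algebra is quasigraded of finite width and nearly simple. It contains an infinite dimensional abelian subalgebra consisting of nilpotent elements.
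\end{prop}

\pf Choose $\lambda\in R$ with a pole at every point of $\Gamma$. Then $R$ is finite over $\C[\lambda]$. Let $\Lambda$ be a lattice which is a subalgebra, and let $v_1,\dots,v_r$ be a basis of $\Lambda$ over $\C[\lambda]$. The spans of $\lambda^nv_1,\dots,\lambda^nv_r$, $n\ge0$, define a quasigraded structure of finite width.

The lattice $[\Lambda,\Lambda]$ contains $f(\lambda)\Lambda$ for some polynomial $f\ne0$. Hence $\lambda^nf(\lambda)v_i$ is a combination of commutators of basis vectors of degree at most $n/2+O(1)$. By induction on the degree, $\Lambda$ is finitely generated. A nonzero ideal $I$ of $\cA$ contains $[I,\cA]$, which is an ideal and a lattice because $\g_K$ is simple. So $\cA$ is nearly simple.

By (\ref{qs}), $\cA$ contains a nonzero nilpotent element $v$, and $Rv$ is the required subalgebra. \qed

Two Lie algebras are \emph{commensurable} if they have isomorphic subalgebras of finite codimension.

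\begin{theorem}\label{main}
Let $L$ be a nearly simple quasigraded Lie algebra of finite width. The following conditions are equivalent:
\begin{enumerate}
\item $L$ is commensurable with an automorphic Lie algebra;
\item $L$ contains two linearly independent commuting elements;
\item $L$ contains a nonzero element $x$ for which $\ad x$ is nilpotent.
\end{enumerate}
\end{theorem}

By Proposition \ref{converse}, condition 1 implies condition 2. It also gives a nonzero element which is nilpotent on a subalgebra of finite codimension. This element is algebraic on $L$, so condition 3 follows. The rest of the paper proves the converse implications. From now on $L$ is as in the theorem.

\section{Construction of the spectral parameter}

\subsection{Linear algebras}

\begin{df}
We call $L$ \emph{linear} if there are a simple Lie algebra $\g$, a field $F\supseteq\C$ and a nonzero ideal $I$ of $L$ which embeds in $\g\otimes F$ and spans it over $F$.
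\end{df}

\begin{lemma}\label{emb}
If $L$ embeds in a finite dimensional Lie algebra over a field $F\supseteq\C$, then $L$ is linear.
\end{lemma}

\pf Take $F$ algebraically closed and choose an embedding $L\subset\mathfrak s$ with $\dim_F\mathfrak s$ minimal. Then $FL=\mathfrak s$, and every nonzero ideal of $\mathfrak s$ meets $L$ nontrivially. Hence $\mathfrak s$ has no nonzero solvable ideal and is not a direct sum of two nonzero ideals. So it is simple. \qed

\begin{prop}\label{linear}
If $L$ is linear, then it is commensurable with an automorphic Lie algebra whose reduction group acts on $\g$ by diagram automorphisms.
\end{prop}

\pf We use a conductor argument familiar from rings with polynomial identity. Let $\kappa$ be the Killing form of $\g\otimes F$, and let $K\subseteq F$ be the field generated over $\C$ by $\kappa(I,I)$. Choose an $F$-basis $v_1,\dots,v_n$ of $\g\otimes F$ inside $I$. The coordinates of $v\in I$ are found from the numbers $\kappa(v,v_i)$ and $\kappa(v_i,v_j)$, so they lie in $K$. Thus $\g_K=KI$ is a $K$-form of $\g$.

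Let $\cE\subset\End_K\g_K$ be the unital $\C$-algebra generated by $\ad I$. By Burnside's theorem $K\cE=\End_K\g_K$. So $\cE$ is a prime ring with a polynomial identity, and its centre is $Z=\cE\cap K$. By Posner's theorem \cite{Row}, $Z^{-1}\cE$ is central simple over the fraction field $K_0$ of $Z$. It is therefore a $K_0$-form of $\End_K\g_K$, and the traces of its elements lie in $K_0$. These traces include $\kappa(I,I)$. Hence $K_0=K$ and $Z^{-1}\cE=\End_K\g_K$.

Since $I$ is infinite dimensional, there is $\lambda\in Z\setminus\C$. The ideal $I$ is a $Z$-module, and $\lambda$ acts on it as the restriction of a band operator on $L$. By (\ref{rank}), $Zv_1$ has finite rank over $\C[\lambda]$. So $K$ is a finite extension of $\C(\lambda)$, that is, the function field of a curve.

Next we confine the poles. Every $v\in L$ acts by derivations on $I$, hence on $\cE$, $Z$, $K$ and $\g_K=Z^{-1}I$. For a nonempty finite set $S$ of points of the curve, let $R_S$ be the ring of functions with poles only in $S$. If $S$ is large enough, then $R_S$ and $\Lambda=\bigoplus R_Sv_i$ are stable under a finite generating set of $L$. Then $I\cap\Lambda$ is a nonzero ideal of $L$, so it has finite codimension in $I$. After enlarging $S$ we have $I\subset\Lambda$. As $\cE$ preserves $\Lambda$, we get $Z\subseteq R_S$.

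Let $S'\subseteq S$ be the set of points at which some element of $Z$ has a pole, and put $R=R_{S'}$. Some $f\in Z$ has a pole at every point of $S'$. Then $R$ is finite over $\C[f]\subseteq Z$ and has the same fraction field as $Z$. So $Z$ contains a nonzero ideal $\mathfrak c$ of $R$, and $I$ contains the $R$-lattice $\sum\mathfrak cv_i$.

Let $\epsilon_{ij}$ be the matrix units in the basis $v_i$, and choose $0\ne c\in Z$ with all $c\epsilon_{ij}\in\cE$. For $T\in\cE$ with matrix entries $T_{ij}$ we have
\[ c^2T_{ij}=\sum_l(c\epsilon_{li})\,T\,(c\epsilon_{jl})\in\cE\cap K=Z\subseteq R . \]
Since $\ad$ is injective and $K$-linear, $I$ is also contained in an $R$-lattice. So $I$ is commensurable with every $R$-lattice which is a subalgebra of $\g_K$. By (\ref{qs}) one such lattice is the automorphic Lie algebra $(\g\otimes R')^{G'}$, where $R'$ is the integral closure of $R$ in $K'$. \qed

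\subsection{Subalgebras of finite codimension}

We use the following results of Cartan and Guillemin (\cite{Gu}; see also \cite[Section 6]{BDK}). Suppose that a linearly compact Lie algebra has an open subalgebra containing no nonzero ideal. Then it has a finite chain of closed ideals in which each factor is either abelian or of the form
\[ S\,\hat\otimes\,\C[[t_1,\dots,t_m]],\qquad m\ge0, \]
with $S$ simple and linearly compact. Such an $S$ is either finite dimensional or one of the algebras $W_n,S_n,H_n,K_n$ of formal vector fields. All continuous derivations of $W_1=\C[[u]]\partial_u$ are inner.

\begin{prop}\label{cartan}
Suppose that $L$ has a subalgebra $H$ of finite codimension containing no nonzero ideal of $L$. Then $L$ is linear or embeds in $W_1$.
\end{prop}

\pf Put $H_0=H$ and $H_{j+1}=\{v\in H_j\mid[v,L]\subseteq H_j\}$. These subalgebras have finite codimension and zero intersection. The completion $\bar L=\varprojlim L/H_j$ satisfies the hypothesis above. In its chain of closed ideals choose consecutive terms $\bar I\supset\bar J$ with $I=L\cap\bar I\ne0$ and $L\cap\bar J=0$.

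Since $I$ has finite codimension in $L$, the ideal $\bar I$ is open. So $I$ embeds densely in $\bar I/\bar J$. This factor is not abelian, so it is $S\,\hat\otimes\,\C[[t_1,\dots,t_m]]$. If $S$ is finite dimensional, then $L$ is linear, with $F$ the fraction field of $\C[[t_1,\dots,t_m]]$.

Let $S$ be infinite dimensional. The factor is then the completion of a graded algebra, and by density every homogeneous element is the lowest term of an element of $I$. Independent homogeneous Lie monomials lift to independent Lie monomials. Hence every subalgebra generated by finitely many homogeneous elements has at most linear growth.

The polynomial Cartan algebras in $n\ge2$ variables are finitely generated and have growth of degree $n$ \cite{Kac}. So $S=W_1$. If $m\ge1$, the elements $u^2\partial_u$, $t_1u^2\partial_u$, $u^3\partial_u$ generate a subalgebra of quadratic growth. So $m=0$. The action of $L$ on $\bar I/\bar J$ now gives a homomorphism $L\to W_1$. It is injective on $I$, and therefore injective. \qed

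\subsection{Spectral curves}

Let $x,y\in L$ commute and have bandwidth at most $b$. Then a quasigraded module $M$ is a module over $\C[X,Y]$. The space of polynomials of degree at most $D$ has dimension $(D+1)(D+2)/2$, and it maps a basis vector into a space of dimension at most $d(2bD+1)$. So there is a constant $D$ such that
\begin{equation}\label{BC}
\mbox{every basis vector is killed by a nonzero polynomial of degree at most }D.
\end{equation}
Similarly, every finitely generated $\C[X,Y]$-submodule has Hilbert function at most $2bdn+O(1)$. As this bound on the multiplicity is uniform, there are only finitely many height one primes $\p$ with $M_\p\ne0$, and each such $M_\p$ has finite length. We call the corresponding irreducible curves in $\C^2$ the \emph{spectral curves} of $x,y$ on $M$.

\begin{lemma}\label{local}
Suppose that a spectral curve $C_0$ of $x,y$ on $M$ is not a line. Then for all but countably many $z=(z_1,z_2)\in C_0$ there is a nonzero $\varphi_z\in M^*$ such that $\varphi_zX=z_1\varphi_z$, $\varphi_zY=z_2\varphi_z$, and the subalgebra
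\[ H_z=\{v\in L\mid\varphi_z(vM)=0\} \]
has finite codimension in $L$.
\end{lemma}

\pf Let $k\subset\C$ be a countable algebraically closed field over which $L$, $M$, $x$ and $y$ are defined. The spectral curves on $L$ and on $M$ are then defined over $k$. Denote the finite set of all of them by $\mathcal C$. Call a point of $\C^2$ \emph{rational} if it lies in $k^2$, and write $\m_\zeta$ for the maximal ideal of a point $\zeta$.

Let $\zeta$ be a non-rational point and let $\p=\m_\zeta\cap k[X,Y]$. This prime is not maximal. For $r\ge1$ the quotient $M/\m_\zeta^rM$ depends only on the localisation at $\p$ of the $k$-form of $M$. It is therefore finite dimensional, and by Nakayama's lemma it is nonzero exactly when $\zeta$ lies on a spectral curve on $M$. The same holds for $L$. In particular, for each non-rational $z\in C_0$ there is an eigenfunctional $\varphi_z\ne0$. Fix such a $z$.

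The translations preserving an irreducible plane curve form a group which is trivial or a line, and it is a line only if the curve is a line. We claim that
\begin{equation}\label{generic}
C\ne z-C'\quad\mbox{for all irreducible curves $C,C'$ defined over $k$.}
\end{equation}
Otherwise $C=z'-C'$ for all $z'\in C_0$, since $z$ is a generic point of $C_0$ over $k$. Then $C$ is invariant under $C_0-C_0$, and $C_0$ is a line.

Let $M^z$ be $M$ with $q\in\C[X,Y]$ acting as $q(z_1-X,z_2-Y)$. By the Leibniz rule the bilinear form $\beta(v,m)=\varphi_z(vm)$ factors through
\[ Q=L\otimes_{\C[X,Y]}M^z . \]
Let $v$ and $m$ be basis vectors. By (\ref{BC}) they are killed by nonzero polynomials $q,q'$ over $k$ of degree at most $D$. By (\ref{generic}), $q(X,Y)$ and $q'(z_1-X,z_2-Y)$ are coprime. So $v\otimes m$ is killed by an ideal of colength at most $r=D^2$. It follows that
\[ Q=\bigoplus_{\zeta}Q_\zeta,\qquad Q_\zeta=(L/\m_\zeta^rL)\otimes_{\C[X,Y]}(M^z/\m_\zeta^rM^z). \]

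At least one of the points $\zeta$, $z-\zeta$ is not rational, so one of the two factors of $Q_\zeta$ is finite dimensional. Moreover, only finitely many $Q_\zeta$ are nonzero. Indeed, let $Q_\zeta\ne0$. If neither point is rational, then $\zeta\in C\cap(z-C')$ with $C,C'\in\mathcal C$, and this set is finite by (\ref{generic}). If one of the points, say $\eta$, is rational, then $z-\eta$ lies on some $C\in\mathcal C$. Hence $C_0-\eta=C$, and this determines $\eta$ because $C_0$ is not a line.

Thus $\beta$ is a finite sum of bilinear forms of finite rank. Its left kernel is $H_z$, the stabiliser of $\varphi_z$. \qed

We call a quasigraded module $M$ \emph{admissible} if $M/IM$ is finite dimensional for every nonzero ideal $I$ of $L$. The adjoint module is admissible, since $[I,L]$ is a nonzero ideal.

\begin{prop}\label{lines}
If $L$ is not linear, then every spectral curve of a commuting pair on an admissible module is a line.
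\end{prop}

\pf Suppose that some spectral curve is not a line. Then $x$ and $y$ are linearly independent. Commuting elements of $W_1$ are proportional, so $L$ does not embed in $W_1$. By Proposition \ref{cartan}, each $H_z$ of Lemma \ref{local} contains a nonzero ideal $I_z$. There are uncountably many $z$, so infinitely many $I_z$ have the same codimension $n$.

The functionals $\varphi_z$ are linearly independent, and $\varphi_z$ vanishes on $I_zM$. Since $M$ is admissible, no nonzero ideal lies in infinitely many $I_z$. Hence no nonzero element does. Therefore $L$ embeds in an ultraproduct of the $n$-dimensional algebras $L/I_z$. This is an $n$-dimensional Lie algebra over an ultrapower of $\C$, which contradicts Lemma \ref{emb}. \qed

\section{Nilpotent elements}

In this section we prove the following statement.

\begin{prop}\label{nilp}
If $L$ contains a nonzero nilpotent element, then $L$ is linear.
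\end{prop}

\subsection{Jordan elements}

An element $e\in L$ is a \emph{Jordan element} if $E^3=0$. Kostrikin's descent lemma \cite{Ko} says that if $X^n=0$ and $n\ge4$, then $(\ad X^{n-1}w)^{n-1}=0$ for all $w$. So if $L$ has a nonzero nilpotent element, it has a nonzero Jordan element.

We recall from \cite{FGG} the basic properties of a Jordan element $e$. The subspace $E^2L$ is abelian, and $E^2AE=EAE^2$ for all $a\in L$. For any $u\in L$ the element $e'=E^2u$ is again a Jordan element, and $E'^2=E^2(\ad u)^2E^2$. The quotient $J_e=L/\ker E^2$ is a Jordan algebra with product and quadratic operator
\begin{equation}\label{jordan}
a\bullet c=\tfrac12[[a,e],c],\qquad U_ac=\tfrac14(\ad a)^2E^2c .
\end{equation}
We denote elements of $L$ and their classes in $J_e$ by the same letters. We write
\[ a\circ c=2a\bullet c,\qquad V_{y,c}z=\{y,c,z\}=(U_{y+z}-U_y-U_z)c . \]
Thus $E'^2=4E^2U_u$. Linearising this in $u$ gives $[E^2y,[E^2z,c]]=2E^2\{y,c,z\}$. Therefore the operator $\Phi_e(y,c)=\ad[E^2y,c]\;E^2$ satisfies
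\begin{equation}\label{Phi}
\Phi_e(y,c)=-2E^2V_{y,c},\qquad \Phi_{e'}(y,c)=-32E^2V_{U_uy,c}U_u\quad(e'=E^2u).
\end{equation}

\begin{lemma}\label{infinite}
If $e\ne0$ is a Jordan element of $L$, then $E^2L$ is infinite dimensional.
\end{lemma}

\pf If $E^2=0$, then by Grishkov's theorem \cite{Gr} the ideal generated by $e$ is locally nilpotent. Being finitely generated, it is finite dimensional, which is impossible.

Suppose that the lemma fails, and choose $e\ne0$ with $\dim E^2L$ minimal. By minimality, $U_u$ is bijective on $J_e$ for every $u\ne0$ in $J_e$. Since $\det U_u$ is a homogeneous polynomial in $u$ of positive degree, $\dim J_e=1$. Replacing $e$ by a nonzero element of $E^2L$, we get $E^2L=\C e$.

Choose $h\in[e,L]$ with $[h,e]=2e$. By Morozov's lemma \cite[Section III.11]{Jac}, whose proof uses only the nilpotency of $E$, the pair $e,h$ extends to an $sl(2)$-triple. As $E^3=0$, the algebra $L$ is a sum of irreducible $sl(2)$-modules of dimension at most three. So $L=\bigoplus_{|i|\le2}L_i$ under $\ad h$, and $L_2=\C e$. By the Poincar\'e--Birkhoff--Witt theorem, the ideal $I$ generated by $e$ is spanned by the images of $e$ under products of operators $\ad w$ with $w\in L_{-1}\oplus L_{-2}$.

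Call $v$ \emph{extremal} if $[v,[v,L]]\subseteq\C v$. The above operators $\ad w$ are nilpotent, and the automorphisms $\exp(t\ad w)$ permute the extremal elements. Hence the span of the extremal elements is stable under $\ad w$ and contains $I$. So $I$ lies in a subalgebra generated by finitely many extremal elements. Such an algebra is finite dimensional \cite{CSUW}, a contradiction. \qed

The next lemma produces a spectral curve which is not a line.

\begin{lemma}\label{cubic}
Let $e$ be a Jordan element, $a\in L$ and $x=[e,a]$. Put $y=[e,[Ae,A^2e]]$. Then
\[ [x,y]=0,\qquad Ye=-X^3e . \]
\end{lemma}

\pf Put $e_i=A^ie$ and $E_i=\ad e_i$. We write $ijl$ for $[e_i,[e_j,e_l]]$ and $ijlm$ for $[e_i,[e_j,[e_l,e_m]]]$. Thus $x=-e_1$ and $y=012$.

We have $001=-E^3a=0$. Applying the derivation $A$ gives
\begin{equation}\label{r1}
101+002=0 .
\end{equation}
Also $E_0E_1E_0=EAE^2-E^2AE=0$, so $0102=0103=0$. Applying $A$ to $0102=0$ gives
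\begin{equation}\label{r2}
1102+0202+0112=0 .
\end{equation}
Take the commutator of (\ref{r1}) with $e_2$. Since $2002=0202$, the result is
\[ 2\cdot1012-1102-0112-0202=0 . \]
Together with (\ref{r2}) this gives $1012=0$, that is, $[x,y]=0$.

Finally, $\ad(001)=0$ and $E_0E_1E_0=0$ give $E_0^2E_1=-E_1E_0^2$. Hence, by (\ref{r1}),
\[ [e,y]=0012=-1002=1101=-E_1^3e=X^3e. \]
\qed

\begin{lemma}\label{nilelt}
Suppose that $L$ is not linear, and let $e\ne0$ be a Jordan element. Then there is a basis vector $a\in L$ whose class in $J_e$ is nonzero and nilpotent.
\end{lemma}

\pf By Lemma \ref{infinite} there are basis vectors $a$ with $E^2a\ne0$ and with degree arbitrarily large in absolute value. For such an $a$ and $x=[e,a]$, the operator $X$ strictly raises degrees or strictly lowers them. So the nonzero vectors $X^ne$ are linearly independent.

If they were all nonzero, then by Lemma \ref{cubic} the cubic $Y=-X^3$ would be a spectral curve on $L$. This contradicts Proposition \ref{lines}. So $X^ne=0$ for some $n\geq 1$. Now $Xe=-E^2a$ and $XE^2w=E^2AEw=2E^2(a\bullet w)$. Hence $X^ne=-2^{n-1}E^2(a^n)$, and $a^n=0$ in $J_e$. \qed

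\subsection{A count of commutators}

The following lemma is proved in the Appendix. As usual $U_{a^0}$ is the identity.

\begin{lemma}\label{rotate}
Let $J$ be a complex Jordan algebra, $a\in J$, $k\ge1$, $a^{k+1}=0$ and $u=a^k$. Let $(y_\theta,c_\theta)$, $\theta\in\Theta$, be pairs of elements of $J$ such that the operators $V_{U_uy_\theta,c_\theta}U_u$ are linearly independent. Then the operators $V_{y,c}$ are linearly independent as $(y,c)$ runs over the $(2k+1)|\Theta|$ pairs
\begin{align}
&(U_{a^i}y_\theta,\ U_{a^{k-i}}c_\theta),&&0\le i\le k,\label{first}\\
&(U_uy_\theta,\ a^j\circ c_\theta),&&1\le j\le k.\label{second}
\end{align}
\end{lemma}

\noindent\textbf{Proof of Proposition \ref{nilp}} Suppose that $L$ is not linear and has a nonzero Jordan element $e_0\in L^{[-b,b]}$. We shall find too many independent commutators in a short range of degrees.

Using Lemma \ref{nilelt}, choose inductively basis vectors $a_j$, integers $k_j\ge1$ and nonzero Jordan elements $e_j$ such that
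\[ a_j^{k_j}\ne0=a_j^{k_j+1}\ \mbox{ in }J_{e_j},\qquad e_{j+1}=E_j^2(a_j^{k_j}). \]
We always represent Jordan expressions by the Lie monomials given by (\ref{jordan}). Call $e_0$ and the basis vectors \emph{letters}, and assign to $e_0$ the degree $0$. A Lie monomial with $s$ letters has all its components within $(p+b)s$ of the sum of the degrees of its letters.

Put $N_j=\prod_{i<j}(k_i+1)$, so that $N_j\geq 2^j$. The monomial $e_{j+1}$ consists of $k_j+1$ copies of $e_j$ and $k_j$ copies of $a_j$. By induction, $e_j$ has $2N_j-1$ letters.

Fix integers $m<r$. Choose a basis vector $y$ with $E_r^2y\ne0$. By Lemma \ref{infinite} applied to $E_r^2y$, there is a basis vector $c$ with $U_yc\ne0$ in $J_{e_r}$. Since $V_{y,c}y=2U_yc$, we have $\Phi_{e_r}(y,c)\ne0$.

We now descend from level $r$ to level $0$, starting with the single pair $(y,c)$. Suppose we have a family of pairs whose operators $\Phi_{e_{j+1}}$ are independent. By (\ref{Phi}) and Lemma \ref{rotate}, applied to $a_j\in J_{e_j}$, we get a family whose operators $\Phi_{e_j}$ are independent. For $j\ge m$ we keep only the pairs (\ref{first}). For $j<m$ we keep both (\ref{first}) and (\ref{second}). At level $0$ the commutators $[E_0^2y',c']$ of the resulting pairs $(y',c')$ are linearly independent. Their number is
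\begin{equation}\label{count}
\prod_{j<m}(2k_j+1)\prod_{m\le j<r}(k_j+1)\ \ge\ (3/2)^mN_r .
\end{equation}

At level $j$, each operation (\ref{first}) adds exactly $2k_j$ copies of both $a_j$ and $e_j$ to a pair, whatever the value of $i$. An operation (\ref{second}) adds at most $3k_j$ copies of each. So at most $6k_jN_j=6(N_{j+1}-N_j)$ letters are added at level $j$, and each of our commutators has at most $6N_r+4$ letters.

The levels $j\ge m$ contribute the same letters to all the commutators. Hence the sums of the degrees of the letters differ by at most a constant $c_m$ which does not depend on $r$. All the commutators therefore lie in a subspace of dimension at most
\[ d\,\bigl(2(p+b)(6N_r+4)+c_m+1\bigr). \]
Compare this with (\ref{count}) and let $r\to\infty$. We obtain $(3/2)^m\le12(p+b)d$ for every $m$, which is absurd. \qed

\section{Centralisers}

Throughout this section we assume that $L$ is not linear. By Proposition \ref{nilp}, $L$ then has no nonzero nilpotent elements, and hence no nonzero algebraic elements. We shall show that commuting elements of $L$ are proportional.

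\subsection{Two faithful modules}

For $y\in L$ let $T_y$ be the set of $Y$-torsion elements of $L$. It is a subalgebra containing the centraliser of $y$.

\begin{lemma}\label{torsion}
If $y$ is not locally finite, then $T_y$ acts faithfully on $L/T_y$.
\end{lemma}

\pf Write $T=T_y$. The kernel $I=\{w\in T\mid[w,L]\subseteq T\}$ is an ideal of $T$, so it is $Y$-stable. We show that it is an ideal of $L$. Since $T$ has infinite codimension, this will give $I=0$.

Let $w\in I$ and $v,v'\in L$. Put $W=\C[Y]w$, $N=\C[Y]v$ and $N'=\C[Y]v'$. The space $W\subseteq I$ is finite dimensional. By the Leibniz rule $[W,N]=\C[Y][W,v]$, and this is finite dimensional because $[W,v]\subseteq T$. So $W$ commutes with a subspace of finite codimension in $N$, and likewise in $N'$. Consider the trilinear map
\[ W\times N\times N'\to L/T,\qquad (w_1,n,n')\mapsto[[w_1,n],n']\equiv[[w_1,n'],n] \pmod T. \]
It vanishes when $n$ or $n'$ lies in the corresponding subspace. Its values therefore span a finite dimensional $Y$-stable subspace of $L/T$. As $L/T$ is torsion free, this subspace is zero. Thus $[w,v]\in I$. \qed

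For a locally nilpotent element we use instead a limit of the adjoint module.

\begin{lemma}\label{limit}
If $y\ne0$ is locally nilpotent, then there is an admissible module containing a vector which is not $Y$-torsion.
\end{lemma}

\pf Since $y$ is not nilpotent, there are basis vectors $v_i\in L^{n_i}$ with $Y^iv_i\ne0$. Fix a free ultrafilter $\omega$ on the positive integers. Let $\F$ be the corresponding ultrapower of $\C$, and put
\[ M=\bigoplus_{j\in\Z}M^j,\qquad M^j=\prod\nolimits_\omega L^{n_i+j}. \]
This is a quasigraded module over $L_\F=\F\otimes L$. The vector $(v_i)\in M^0$ is not $Y$-torsion, because the minimal polynomial of $Y$ on $v_i$ has degree greater than $i$.

Let $k\subset\C$ be a countable field containing the structure constants of $L$ and the coordinates of $y$. The fields $\F$ and $\C$ are algebraically closed and have the cardinality of the continuum, so they are isomorphic over $k$. Such an isomorphism identifies $L_\F$ with $L$ and fixes $y$. It remains to show that $M/\mathfrak IM$ is finite dimensional for every nonzero ideal $\mathfrak I$ of $L_\F$.

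The ideal $\mathfrak I$ has finite codimension. By Lemma \ref{emb}, it meets the original subalgebra $1\otimes L$ in a nonzero ideal $I$. Let $B$ be a finite generating set of $I$, of bandwidth at most $b$. Then $[B,L]=[I,L]$ has some finite codimension $c$.

Consider a functional on $L^{[s,t]}$ which vanishes on $[B,L^{[s+b,t-b]}]$ and on the first and last $2b$ homogeneous subspaces. Extended by zero, it vanishes on $[B,L]$. Hence $[B,L^{[s+b,t-b]}]$ has codimension at most $c+4bd$ in $L^{[s,t]}$, for all $s,t$. This bound passes to the ultraproduct and gives $\dim_\F M/BM\le c+4bd$. \qed

Now let $y\ne0$ be either not locally finite or locally nilpotent.
\begin{itemize}
\item In the first case put $M=L$ and $P=L/T_y$.
\item In the second case take $M$ from Lemma \ref{limit}. Its $Y$-torsion vectors form a proper $L$-submodule. Let $P$ be a nonzero quotient $L$-module of $M$ which is torsion free and of minimal rank over $\C[Y]$.
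\end{itemize}
In both cases $\C(Y)\otimes_{\C[Y]} P$ is nonzero and, by (\ref{rank}), finite dimensional.

\begin{lemma}\label{eigen}
Let $x$ commute with $y$.
\begin{enumerate}
\item Every eigenvalue of $X$ on $\C(Y)\otimes P$, in an algebraic closure of $\C(Y)$, has the form $\alpha Y+\beta$ with $\alpha,\beta\in\C$. For each of them there is a vector $m\in M$ which is not $Y$-torsion and satisfies $Xm=(\alpha Y+\beta)m$.
\item If $X$ is algebraic over $\C$ on $P$, then $x=0$.
\end{enumerate}
\end{lemma}

\pf An eigenvalue on $\C(Y)\otimes P$ is also an eigenvalue on $\C(Y)\otimes M$. Its minimal polynomial over $\C(Y)$ defines a spectral curve on $M$, which is a line by Proposition \ref{lines}. To get $m$, multiply an eigenvector in $\C(Y)\otimes M$ by a suitable polynomial in $Y$.

The algebra $T_y$ acts faithfully on $P$. In the first case this is Lemma \ref{torsion}. In the second case $T_y=L$, and $P$ is an infinite dimensional quotient of an admissible module. If $X$ is algebraic on $P$, then $\ad X$ is algebraic on $\End P$, so $\ad x$ is algebraic on $T_y$. It is also algebraic on $L/T_y$, which is $P$ or $0$. So $x$ is algebraic, and $x=0$. \qed

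\subsection{End of the proof}

\begin{lemma}\label{fincent}
Every nonzero $x\in L$ has a finite dimensional centraliser.
\end{lemma}

\pf Let $x$ have bandwidth $b$ and an infinite dimensional centraliser. Then $x$ commutes with a nonzero element which has no components in $L^{[-b-p,b+p]}$. The positive and negative parts of this element commute with $x$ separately, since their commutators with $x$ have degrees of opposite signs. Reversing the degrees if necessary, we get $y\ne0$ which commutes with $x$ and has all its components in degrees greater than $b+p$.

On every quasigraded module, $Y$ raises degrees by at least $b+1$. So $y$ is either not locally finite or locally nilpotent, and Lemma \ref{eigen} applies. Let $Xm=(\alpha Y+\beta)m$ as in that lemma. Then
\[ \alpha^nY^nm=(X-\beta)^nm . \]
The left side lies in degrees at least $n(b+1)-O(1)$, and the right side in degrees at most $nb+O(1)$. Since $Y^nm\ne0$, we get $\alpha=0$. So all eigenvalues of $X$ on $\C(Y)\otimes P$ are constants, and $X$ is algebraic on $P$. Hence $x=0$. \qed

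\begin{prop}\label{cent}
If $L$ is not linear, then commuting elements of $L$ are linearly dependent.
\end{prop}

\pf Let $\mathfrak a\subset L$ be a two dimensional abelian subalgebra. We consider three cases.

\emph{Some $y\in\mathfrak a$ is not locally finite.} Complete $y$ to a basis $x,y$ of $\mathfrak a$. By Lemma \ref{eigen} there are $z=x-\alpha y\ne0$ and $w\in L\setminus T_y$ with $[z,w]=\beta w$. Let $L_\mu$ be the $\mu$-eigenspace of $\ad z$. Since $L_\beta\supseteq\C[Y]w$, there is $\varepsilon>0$ such that
\[ \dim(L_\beta\cap L^{[-n,n]})\ge\varepsilon n-O(1). \]
By Lemma \ref{fincent}, $\beta\ne0$. The band operator $\ad w$ maps $L_{j\beta}$ to $L_{(j+1)\beta}$ and has a finite dimensional kernel. So the same estimate, with the same $\varepsilon$, holds for each $L_{j\beta}$, $j\ge1$. The sum of more than $2d/\varepsilon$ of these independent subspaces violates $\dim L^{[-n,n]}\le d(2n+1)$.

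\emph{All elements of $\mathfrak a$ are locally finite, and some $0\neq y\in\mathfrak a$ is locally nilpotent.} Again take a basis $x,y$. Let $\alpha Y+\beta$ be an eigenvalue of $X$ on $\C(Y)\otimes P$, and put $z=x-\alpha y\neq 0$. Since $z$ is locally finite, the $Z$-torsion vectors of $P$ form an $L$-submodule $P'$. It is nonzero, and $P/P'$ is torsion free over $\C[Y]$. By the minimality of the rank, $P'=P$. As $P$ is torsion free of finite rank, $Z$ is algebraic on $P$. This contradicts Lemma \ref{eigen}.

\emph{All elements of $\mathfrak a$ are locally finite, and no nonzero one is locally nilpotent.} Then $L$ is a sum of generalised weight spaces for $\mathfrak a$, and there are two linearly independent weights $\nu,\nu'$. Choose nonzero vectors $w,w'$ of these weights. Since $w$ is not nilpotent, the set of weights is infinite. By Lemma \ref{fincent}, the kernels of $W$ and $W'$ involve only a finite set $S$ of weights.

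Only finitely many weights $\mu$ have the property that both rays $\mu+\Z_{\ge0}\nu$ and $\mu+\Z_{\ge0}\nu'$ meet $S$. So, after exchanging $w$ and $w'$ if necessary, there is a vector $v\ne0$ of some weight $\mu$ such that $\mu+\Z_{\ge0}\nu'$ avoids $S$. For all large $j$ the ray $\mu+j\nu'+\Z_{\ge0}\nu$ also avoids $S$. Hence $W^iW'^jv\ne0$ for all $i\ge0$ and all large $j$. These vectors have distinct weights, so $v,w,w'$ generate a subalgebra of at least quadratic growth. This is impossible. \qed

\noindent\textbf{Proof of Theorem \ref{main}} We have seen that condition 1 implies conditions 2 and 3. If condition 2 or 3 holds, then $L$ is linear, by Proposition \ref{cent} or Proposition \ref{nilp} respectively. Condition 1 then follows from Proposition \ref{linear}. \qed

The theorem does not classify the algebras in which all nonzero elements have one dimensional centralisers. They include the Witt algebra and the Krichever--Novikov algebras of vector fields \cite{KN}, whose subalgebras are described in \cite{BI}. By Proposition \ref{cartan}, such an algebra consists of formal vector fields in one variable whenever it has a subalgebra of finite codimension containing no nonzero ideal. We expect that it is always commensurable with the algebra of vector fields on an affine curve, but we do not prove this.

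\appendix
\section{Appendix. Nilpotent elements of Jordan algebras}

Here we prove Lemma \ref{rotate}. Write $V_xz=x\circ z$ and $U_{x,z}=U_{x+z}-U_x-U_z$. We use the following standard identities \cite{Lo}, \cite{McC}:
\begin{align}
U_xV_{y,U_xz}&=V_{U_xy,z}U_x,\label{J1}\\
V_{U_xy,z}+V_{U_xz,y}&=V_{x,\{y,x,z\}},\label{J2}\\
U_xV_{y,z}+V_{z,y}U_x&=U_{\{z,y,x\},x},\label{J3}\\
[V_x,V_{y,z}]&=V_{x\circ y,z}-V_{y,x\circ z}.\label{J4}
\end{align}
We also use Macdonald's theorem \cite{McC}: an identity in three variables which is linear in one of them holds in all Jordan algebras if it holds in associative algebras. There $U_xz=xzx$ and $\{x,y,z\}=xyz+zyx$. In particular
\begin{gather*}
U_{a^s}U_{a^t}=U_{a^{s+t}},\qquad V_{a^s}U_{a^t}=U_{a^{s+t},a^t},\qquad V_x^2=V_{x^2}+2U_x,\\
V_{a^s}V_{a^t}=V_{a^{s+t}}+U_{a^{s-1},a^{t-1}}U_a\quad(s,t\ge1),
\end{gather*}
where $a^0$ is a formally adjoined unit.

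\subsubsection*{Orthogonality}

Let $a^{k+1}=0$ and $s+t>k$. We claim that for all $y,c$
\begin{equation}\label{orth}
V_{U_{a^s}y,\,U_{a^t}c}=0,\qquad V_{c,\,U_{a^s}y}U_{a^t}=0,\qquad U_{a^t}V_{U_{a^s}y,\,c}=0 .
\end{equation}
Put $n=s+t$. By Macdonald's theorem,
\begin{align*}
V_{a^t,U_{a^s}y}&=V_{a^n,\,a^s\circ y}-V_{a^{n+s},\,y}=0,\\
V_{U_{a^s}y,a^t}&=V_{a^s\circ y,\,a^n}-V_{y,\,a^{n+s}}=0 .
\end{align*}
Apply (\ref{J2}) with $x=a^s$ and $z=U_{a^t}c$. Here $U_xz=0$ and $\{y,x,z\}=V_{z,x}y=0$, which gives the first relation in (\ref{orth}). The second follows from the first, because $\{c,U_{a^s}y,U_{a^t}z\}=V_{U_{a^t}z,U_{a^s}y}c$. The third follows from the second and (\ref{J3}), because $\{c,U_{a^s}y,a^t\}=V_{a^t,U_{a^s}y}c=0$.

\subsubsection*{The first family}

Fix $y,c$ and put
\[ S=V_{U_uy,c},\qquad F_i=V_{U_{a^i}y,\,U_{a^{k-i}}c},\qquad G_j=V_{U_uy,\,a^j\circ c}. \]
By (\ref{orth}), $U_{a^{k-i}}F_l=0$ for $l>i$, and $F_lU_{a^i}=0$ for $l<i$. By (\ref{J1}), $U_{a^{k-i}}F_i=SU_{a^{k-i}}$. Hence
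\begin{equation}\label{testF}
U_{a^{k-i}}F_lU_{a^i}=\delta_{il}\,SU_u\qquad(0\le i,l\le k).
\end{equation}

\subsubsection*{The second family}

Let $x=a^j$ with $j\ge1$. Since $x\circ U_uy=0$, identity (\ref{J4}) gives $G_j=SV_x-V_xS$. Therefore
\[ G_jV_x+V_xG_j=SV_x^2-V_x^2S . \]
On the other hand, $x\circ(x\circ c)=x^2\circ c+2U_xc$. So (\ref{J4}) and (\ref{orth}) give
\[ G_jV_x-V_xG_j=V_{U_uy,\,x^2\circ c}=SV_{x^2}-V_{x^2}S . \]
Subtract the second relation from the first and use $U_xS=0$. We obtain
\begin{equation}\label{VG}
V_{a^j}G_j=SU_{a^j},\qquad\mbox{and so}\qquad V_{a^j}G_jU_{a^{k-j}}=SU_u\quad(1\le j\le k).
\end{equation}

Now let $1\le j,t\le k$ and $j+t>k$. Then $V_{a^j}U_{a^t}=0$ and $V_{a^{j+t}}=0$. Also $U_aG_t=0$ by (\ref{orth}). Hence, by (\ref{VG}),
\begin{equation}\label{GU}
G_jU_{a^t}=-V_{a^j}SU_{a^t}=-V_{a^j}V_{a^t}G_t=0 .
\end{equation}
It follows that
\begin{equation}\label{testG}
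U_{a^{k-i}}G_jU_{a^i}=0\qquad(0\le i\le k,\ 1\le j\le k),
\end{equation}
by (\ref{orth}) for $i<k$ and by (\ref{GU}) for $i=k$.

\subsubsection*{Independence}

Let $S^\theta,F_i^\theta,G_j^\theta$ be the operators attached to $(y_\theta,c_\theta)$. By hypothesis the operators $S^\theta U_u$ are independent. Suppose that
\[ \sum\lambda_{i\theta}F_i^\theta+\sum\mu_{j\theta}G_j^\theta=0 . \]
Multiply by $U_{a^{k-i}}$ on the left and by $U_{a^i}$ on the right. By (\ref{testF}) and (\ref{testG}) we get $\sum_\theta\lambda_{i\theta}S^\theta U_u=0$. So all $\lambda_{i\theta}$ vanish.

If some $\mu_{j\theta}$ is nonzero, take the least such $j$. Multiply by $V_{a^j}$ on the left and by $U_{a^{k-j}}$ on the right. By (\ref{GU}) the terms with larger index disappear. By (\ref{VG}) we get $\sum_\theta\mu_{j\theta}S^\theta U_u=0$, a contradiction. \qed

\begin{thebibliography}{99}
\bibitem{BDK} B. Bakalov, A. D'Andrea, V.G. Kac, Theory of finite pseudoalgebras, Adv. Math. 162 (2001), 1--140.
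\bibitem{BI} L. Buzaglo, C. Ingalls, Lie subalgebras of vector fields on curves, arXiv:2606.21748.
\bibitem{CSUW} A.M. Cohen, A. Steinbach, R. Ushirobira, D. Wales, Lie algebras generated by extremal elements, J. Algebra 236 (2001), 122--154.
\bibitem{FGG} A. Fern\'andez L\'opez, E. Garc\'\i a, M. G\'omez Lozano, The Jordan algebras of a Lie algebra, J. Algebra 308 (2007), 164--177.
\bibitem{Gr} A.N. Grishkov, On the local nilpotency of an ideal of a Lie algebra generated by an element of second order, Sibirsk. Mat. Zh. 23 (1982), 181--183.
\bibitem{Gu} V. Guillemin, A Jordan--H\"older decomposition for a certain class of infinite dimensional Lie algebras, J. Differential Geom. 2 (1968), 313--345.
\bibitem{Jac} N. Jacobson, Lie Algebras, Interscience, 1962.
\bibitem{Kac} V.G. Kac, Simple irreducible graded Lie algebras of finite growth, Math. USSR Izv. 2 (1968), 1271--1311.
\bibitem{Kn} V. Knibbeler, A uniform construction of Chevalley normal forms for automorphic Lie algebras on the Riemann sphere, arXiv:2503.17801.
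\bibitem{KLO} V. Knibbeler, S. Lombardo, C. Oelen, A classification of automorphic Lie algebras on complex tori, arXiv:2405.13598.
\bibitem{KLS} V. Knibbeler, S. Lombardo, J.A. Sanders, Higher-dimensional automorphic Lie algebras, Found. Comput. Math. 17 (2017), 987--1035.
\bibitem{Ko} A.I. Kostrikin, Around Burnside, Springer, 1990.
\bibitem{KN} I.M. Krichever, S.P. Novikov, Algebras of Virasoro type, Riemann surfaces and structures of the theory of solitons, Funct. Anal. Appl. 21 (1987), 126--142.
\bibitem{LM} S. Lombardo, A.V. Mikhailov, Reduction groups and automorphic Lie algebras, Comm. Math. Phys. 258 (2005), 179--202.
\bibitem{Lo} O. Loos, Jordan Pairs, Lecture Notes in Math. 460, Springer, 1975.
\bibitem{Mar} C. Mart\'\i nez, On prime $\Z$-graded Lie algebras of growth one, J. Lie Theory 15 (2005), 505--520.
\bibitem{MZ96} C. Mart\'\i nez, E. Zelmanov, Jordan algebras of Gelfand--Kirillov dimension one, J. Algebra 180 (1996), 211--238.
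\bibitem{MZ99} C. Mart\'\i nez, E. Zelmanov, Nil algebras and unipotent groups of finite width, Adv. Math. 147 (1999), 328--344.
\bibitem{Mat} O. Mathieu, Classification of simple graded Lie algebras of finite growth, Invent. Math. 108 (1992), 455--519.
\bibitem{McC} K. McCrimmon, A Taste of Jordan Algebras, Springer, 2004.
\bibitem{Mi} A.V. Mikhailov, The reduction problem and the inverse scattering method, Physica D 3 (1981), 73--117.
\bibitem{PS} A.V. Petukhov, S.J. Sierra, The Poisson spectrum of the symmetric algebra of the Virasoro algebra, Compos. Math. 159 (2023).
\bibitem{Row} L.H. Rowen, Polynomial Identities in Ring Theory, Academic Press, 1980.
\bibitem{SZ} A. Shalev, E.I. Zelmanov, Narrow Lie algebras: a coclass theory and a characterization of the Witt algebra, J. Algebra 189 (1997), 294--331.
\bibitem{SSW} L.W. Small, J.T. Stafford, R.B. Warfield, Affine algebras of Gelfand--Kirillov dimension one are PI, Math. Proc. Cambridge Philos. Soc. 97 (1985), 407--414.
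\bibitem{St} R. Steinberg, Regular elements of semisimple algebraic groups, Publ. Math. IH\'ES 25 (1965), 49--80.
\end{thebibliography}

\end{document}
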